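\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\ke}{{\cal E}}
\newcommand{\ko}{{\cal O}}
\newcommand{\ks}{{\cal S}}
\newcommand{\kv}{{\cal V}}
\newcommand{\kw}{{\cal W}}
\newcommand{\kx}{{\cal X}}
\newcommand{\ky}{{\cal Y}}
\newcommand{\kz}{{\cal Z}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Def}{{\rm Def}}

\begin{document}
\centerline{\Large\bf Cutting and pasting birational hyperk\"ahler manifolds}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
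\end{center}

\begin{abstract}
Can two birational compact hyperk\"ahler manifolds be cut into finitely many
pairwise isomorphic pieces? We show that in general they cannot, in any
dimension $2n\geq6$, even after both are multiplied by an affine space. The
examples are not projective. Birational projective hyperk\"ahler manifolds
always become piecewise isomorphic after multiplication by an affine space, and
the symplectic resolutions of a conical singularity are piecewise isomorphic
without such a factor.
\end{abstract}

\section{Introduction}

A birational map between K3 surfaces is an isomorphism. In dimension four, a
birational map between projective hyperk\"ahler manifolds is a composition of
Mukai flops \cite{WW}. Each flop removes a plane and inserts another one, so
the two manifolds are made of the same pieces. In arbitrary dimension the
basic result is due to Huybrechts \cite[Thm.\ 2.5]{Huy}:

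\bigskip

{\it --- A birational map $X\dashrightarrow X'$ of compact hyperk\"ahler
manifolds is the restriction to the central fibres of a birational map
$\kx\dashrightarrow\kx'$ between smooth proper families over a disk, which is
an isomorphism over the punctured disk.}

\bigskip

Thus $X$ and $X'$ are diffeomorphic and have isomorphic Hodge structures. We
ask whether they are {\it piecewise isomorphic}. For K-equivalent algebraic
varieties this question was studied by Ivorra and Sebag \cite{IS}. It is a
geometric form of Kontsevich's theorem that such varieties have the same class
in a completion of the Grothendieck ring (see \cite{DL}). It cannot be
decided by showing that classes are equal: answering a question of Larsen and
Lunts \cite{LL}, Borisov \cite{Bo} found varieties with the same class that are
not piecewise isomorphic.

For compact hyperk\"ahler manifolds the answer is negative (Thm.\ \ref{main}):

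\bigskip

{\it --- For every $n\geq3$ there are birational compact hyperk\"ahler
manifolds $X$ and $X'$ of dimension $2n$ such that $X\times T$ and $X'\times T$
are not piecewise isomorphic for any non-empty quasi-projective variety $T$.}

\bigskip

These manifolds differ by one Mukai flop. Its centre is a projective bundle
over a K3 surface without curves, and this bundle is not birational to its
dual. No such example exists among projective manifolds (Thm.\ \ref{stable}):

\bigskip

{\it --- If $X$ and $X'$ are birational projective hyperk\"ahler manifolds,
then $X\times\IA^N$ and $X'\times\IA^N$ are piecewise isomorphic for some $N$.}

\bigskip

The proof applies to Huybrechts' families the expression of a motivic integral
by a weak N\'eron model, due to Loeser and Sebag \cite{LS}. We check that this
expression is independent of the model without ever subtracting a class. The
use of weak factorization for such purposes follows Nicaise--Shinder \cite{NS}
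and Kontsevich--Tschinkel \cite{KT}.

For the local models no extra factor is needed (Prop.\ \ref{conical}):

\bigskip

{\it --- Any two projective symplectic resolutions of a conical symplectic
variety are piecewise isomorphic.}

\bigskip

This is a short consequence of Namikawa's deformation theory and of an
argument that Nakajima used to count points \cite[Appendix]{CBV}.

One case is not settled here. We do not know whether one can take $N=0$ for all
projective hyperk\"ahler manifolds. We prove this only for compositions of
Mukai flops (Cor.\ \ref{mukai}).

\bigskip

\noindent
{\bf Notations.} We work over $\IC$. Compact hyperk\"ahler manifolds are
irreducible, that is, simply connected and K\"ahler with $H^{2,0}$ generated by
a symplectic form $\sigma$. For analytic spaces ``birational'' means
``bimeromorphic''.

Let $V$ and $V'$ be Zariski open subsets of reduced compact complex spaces. They
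are {\it piecewise isomorphic}, written $V\approx V'$, if there are finite
partitions $V=\bigsqcup V_i$ and $V'=\bigsqcup V_i'$ into Zariski locally closed
subsets, and isomorphisms $V_i\cong V_i'$ that extend to birational maps of the
closures. For quasi-projective varieties this is the usual algebraic notion.
We write $\IP(\ke)$ for the bundle of one-dimensional quotients of $\ke$.

\section{Projective hyperk\"ahler manifolds}

Let $\kx\to\Delta$ be a smooth proper family over a disk whose central fibre $X$
is connected and projective. Suppose that $\omega$ is a nowhere vanishing
holomorphic form of top degree on $\kx$. We shrink $\Delta$ whenever necessary.

A {\it model} is a manifold $\kv$ with a projective birational morphism
$\kv\to\kx$ that is an isomorphism over $\Delta\setminus\{0\}$, such that the
central fibre $\sum m_iE_i$ of $\kv$ has simple normal crossing support. The
$E_i$ are projective varieties. Let $e_i$ be the order of $\omega$ along $E_i$,
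and let $E_i^\circ:=E_i\setminus\bigcup_{j\ne i}E_j$. For $N\geq\max e_i$
consider the variety
$$P_N(\kv):=\bigsqcup_{m_i=1}E_i^\circ\times\IA^{N-e_i}.$$

\begin{lemma}\label{models}---
For every model $\kv$ and all large $N$ one has $P_N(\kv)\approx X\times\IA^N$.
\end{lemma}

\prf We use the weak factorization theorem for complex analytic germs
\cite{AT}. It connects $\kv$ to $\kx$ by a finite chain of models. Each step is
a blow-up, or the inverse of a blow-up, along a smooth connected centre that
lies in the central fibre and has normal crossings with it. Since
$P_N(\kx)=X\times\IA^N$, it suffices to treat one such blow-up.

Let $C$ be the centre, $c\geq2$ its codimension in the total space, and $F$ the
exceptional divisor. The multiplicity of $F$ in the new central fibre is
$\sum_{E_i\supset C}m_i$. If this is at least two, then $C$ meets no
$E_i^\circ$ with $m_i=1$, and $P_N$ does not change.

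Otherwise $C$ lies in exactly one component, say $E_1$, and $m_1=1$. Put
$C^\circ:=C\cap E_1^\circ$. The blow-up replaces $E_1^\circ$ by
$E_1^\circ\setminus C^\circ$, does not change the other $E_i^\circ$, and adds
$F^\circ$. Now $F^\circ$ is the complement of a hyperplane subbundle in the
projectivized normal bundle over $C^\circ$. As $C$ is projective, these bundles
are algebraic, so $F^\circ\approx C^\circ\times\IA^{c-1}$. The order of $\omega$
along $F$ is $e_1+c-1$. The piece that is added to $P_N$ is therefore
$$F^\circ\times\IA^{N-e_1-c+1}\approx C^\circ\times\IA^{N-e_1},$$
and the right hand side is the piece that was removed.\qed

\begin{theorem}\label{stable}---
Let $X$ and $X'$ be birational projective hyperk\"ahler manifolds. Then
$X\times\IA^N\approx X'\times\IA^N$ for all large $N$.
\end{theorem}

\prf Let $\kx\dashrightarrow\kx'$ be given by Huybrechts' theorem. The fibres
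have trivial canonical bundle, so a form $\omega$ as above exists on $\kx$. The
map $\kx\dashrightarrow\kx'$ is an isomorphism in codimension one, because it is
birational on the central fibres. Hence $\omega$ is also holomorphic and
nowhere vanishing on $\kx'$.

By Hironaka's theorems there is a model $\kw_1$ of $\kx$ that dominates $\kx'$,
and a model $\kw$ of $\kx'$ that dominates $\kw_1$. Then $\kw\to\kw_1$ is
projective, so $\kw$ is a model of both families. The variety $P_N(\kw)$
depends only on $\kw\to\Delta$ and $\omega$. Apply Lemma \ref{models}
twice.\qed

\bigskip

Recall from \cite{Mu} that a {\it Mukai flop} replaces a $\IP^r$-bundle of
codimension $r\geq2$ in a symplectic manifold by the dual bundle. Even in the
algebraic case the bundle need not be Zariski locally trivial. The next lemma
records what the classical Cremona map between a Severi--Brauer variety and its
dual does on the coordinate strata.

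\begin{lemma}\label{cremona}---
Let $P\to B$ be a Severi--Brauer scheme over an algebraic variety and let
$P^\vee\to B$ be its dual. Then $P\approx P^\vee$.
\end{lemma}

\prf By noetherian induction it suffices to work over the function field $K$ of
an irreducible $B$. Choose a maximal subfield of the central simple algebra of
$P$. Over $\overline K$ we have $P=\IP(V)$, and the subfield decomposes $V$ into
lines $V_0\oplus\dots\oplus V_r$. The cocycle that defines $P$ and $P^\vee$
takes values in the group $G\subset{\rm PGL}(V)$ that permutes these lines.

Partition $\IP(V)$ and $\IP(V^\vee)$ by the number of non-zero coordinates. A
non-zero vector $v$ in a line has a dual vector $v^{-1}$ in the dual line.
Replacing every non-zero coordinate by its dual gives $G$-equivariant
isomorphisms between corresponding parts. They descend to $K$.\qed

\begin{corollary}\label{mukai}---
If two projective hyperk\"ahler manifolds are connected by a sequence of Mukai
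flops between projective manifolds, then they are piecewise isomorphic.\qed
\end{corollary}

\section{Conical symplectic resolutions}

A {\it conical symplectic variety} is a normal affine variety $Y$ with
symplectic singularities, together with a $\IC^*$-action that contracts $Y$ to a
point and scales the symplectic form with positive weight.

We need the following results of Namikawa \cite{Na1}, \cite[Sect.\ 1]{Na2}. The
variety $Y$ has a universal Poisson deformation $\ky\to A$ over an affine space,
where $\ky$ is affine and the $\IC^*$-action extends to contracting actions on
$\ky$ and $A$. Every projective symplectic resolution $X\to Y$ is the central
fibre of a smooth $\IC^*$-equivariant family $\kx\to B$ over a vector space with
positive weights. There are a finite surjective equivariant map $B\to A$ and a
projective equivariant morphism $\kx\to\ky\times_AB$, which is an isomorphism
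over a dense open subset of $B$.

\begin{proposition}\label{conical}---
Let $X$ and $X'$ be projective symplectic resolutions of a conical symplectic
variety $Y$. Then $X\approx X'$.
\end{proposition}

\prf A general fibre of $\ky\to A$ is a fibre of both families $\kx\to B$ and
$\kx'\to B'$. It therefore suffices to show $\kx_b\approx X$ for every $b\in B$.

The variety $\kx$ is smooth and quasi-projective, and each of its points has a
limit under $\IC^*$. By \cite{BB} it is the disjoint union of the locally closed
attracting sets $\kx_i$ of the components $M_i$ of the fixed locus. Over a small
affine open subset $U\subset M_i$, the set $\kx_i$ is equivariantly isomorphic to
$U\times\IA^{r_i}$, with positive weights on the second factor.

Let $t_1,\dots,t_d$ be homogeneous linear coordinates on $B$. At a fixed point,
the differential of $\kx\to B$ is surjective and equivariant. It is therefore
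surjective on the part of positive weight. After shrinking $U$, we can add
homogeneous functions $z_1,\dots,z_{r_i-d}$ to the $t_j$ so as to obtain a basis
of the conormal bundle of $U$ in $\kx_i$. By the graded Nakayama lemma the
coordinate ring of $\kx_i$ over $U$ is then $\ko(U)[t,z]$. Thus
$\kx_b\cap\kx_i\to M_i$ is a Zariski locally trivial $\IA^{r_i-d}$-bundle, and
$$\kx_b\approx\bigsqcup_iM_i\times\IA^{r_i-d}$$
for all $b$, including $b=0$.\qed

\section{Non-projective hyperk\"ahler manifolds}

In this section we prove the

\begin{theorem}\label{main}---
For every $n\geq3$ there are compact hyperk\"ahler manifolds $X$ and $X'$ of
dimension $2n$, related by a Mukai flop, such that $X\times T\not\approx
X'\times T$ for every non-empty quasi-projective variety $T$.
\end{theorem}

We first construct a projective flop and then deform it. Let $S_0\subset\IP^n$
be a K3 surface with $\Pic(S_0)=\IZ h$ and $h^2=2n-2$, embedded by $|h|$. Define
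a vector bundle $\ke$ of rank $n$ on $S_0$ by the Euler sequence
\begin{equation}\label{euler}
0\to\ko(-1)\to V\otimes\ko\to\ke\to0,\qquad V=H^0(S_0,\ko(1))^\vee.
\end{equation}
Its Mukai vector is $(n,h,1)$, of square $-2$. Every non-zero torsion free
quotient of $\ke$ is globally generated, and it is not trivial since
$H^0(\ke^\vee)=0$. Its first Chern class is therefore a positive multiple of
$h$, and $\ke$ is $\mu$-stable.

Let $X_0$ be the moduli space of semistable sheaves on $S_0$ with Mukai vector
$(n,h,0)$. All these sheaves are $\mu$-stable, and $X_0$ is a projective
hyperk\"ahler manifold of dimension $2n$ \cite{Mu,OG}.

\begin{lemma}\label{central}---
The bundle $Z_0:=\IP(\ke)$ embeds into $X_0$ with normal bundle
$\Omega_{Z_0/S_0}$. The Mukai flop $X_0'$ of $X_0$ along $Z_0$ is a projective
hyperk\"ahler manifold. The class $\ell$ of a line in a fibre of $Z_0\to S_0$ has
negative Beauville--Bogomolov square.
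\end{lemma}

\prf Send a quotient $\ke\to\ko_x$ to its kernel $K$. This map is injective,
because $K^{\vee\vee}=\ke$ is simple. Its differential
$\Hom(K,\ko_x)\to{\rm Ext}^1(K,K)$ has kernel $\Hom(K,\ke)/\Hom(K,K)=0$. So it
is a closed embedding, of codimension $n-1$. The form $\sigma|_{Z_0}$ is pulled
back from $S_0$. Hence $T_{Z_0/S_0}\subset T_{Z_0}^\perp$, and equality holds as
both have rank $n-1$. This identifies the normal bundle. It also shows that
$\sigma|_{Z_0}\ne0$.

Suppose that a sheaf in $X_0$ is not locally free. Its double dual is stable
with Mukai vector $(n,h,k)$ for some $k\geq1$, and $2n-2-2nk\geq-2$ gives $k=1$.
A stable sheaf whose Mukai vector has square $-2$ is determined by that vector
\cite[Sect.\ 6.1]{HL}, so the double dual is $\ke$. Thus $Z_0$ is exactly the
locus of sheaves that are not locally free.

The morphism from $X_0$ to the projective Donaldson--Uhlenbeck space identifies
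two $\mu$-stable sheaves if and only if they have the same double dual and the
same cycle of singularities \cite[Sect.\ 8.2]{HL}. Its Stein factorization
$X_0\to Y$ therefore contracts exactly the fibres of $Z_0\to S_0$. In
particular $\ell$ is orthogonal to a nef and big class, so its square is
negative.

Let $\widetilde X_0$ be the blow-up of $Z_0$ and $E$ its exceptional divisor.
Then $E$ is the incidence variety in $\IP(\ke)\times_{S_0}\IP(\ke^\vee)$. The
cone of curves of $\widetilde X_0$ over $Y$ has two extremal rays, spanned by the
lines in the two rulings of $E$. On both lines $E$ has degree $-1$, and
$K_{\widetilde X_0}=(n-2)E$. By the contraction theorem the second ruling is
contracted by a morphism to a projective variety. This variety is the Mukai
flop $X_0'$, which is smooth and symplectic by \cite{Mu}. As it is birational to
$X_0$, it is hyperk\"ahler.\qed

\bigskip

Let $D\subset\Def(X_0)$ be the smooth hypersurface on which $\int_\ell\sigma_t=0$.
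Since $b_2(X_0)=23$, it has dimension $20$. The period map identifies it with an
open subset of the quadric in the projective space of $\ell^\perp\subset
H^2(X_0,\IC)$. Let $\kx\to D$ be the universal family.

\begin{lemma}\label{deform}---
After shrinking $D$, the bundle $Z_0\to S_0$ extends to a $\IP^{n-1}$-bundle
$\kz\to\ks$ over a family of K3 surfaces $\ks\to D$, with $\kz\subset\kx$. The
Mukai flops $X_t'$ of the fibres $X_t$ along $Z_t$ are compact hyperk\"ahler
manifolds.
\end{lemma}

\prf Let $P$ be a fibre of $Z_0\to S_0$. Its normal bundle $N$ in $X_0$ is an
extension of $\Omega_P$ by $\ko_P^2$, so $h^0(N)=2$ and $h^1(N)=1$. Near $[P]$,
the relative Douady space over $\Def(X_0)$ is therefore cut out by one equation
in $\Def(X_0)\times\IC^2$. Every small deformation of $P$ is a projective space
and contains a line of class $\ell$. So the zero set lies in $D\times\IC^2$, and
for dimension reasons it equals $D\times\IC^2$.

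Thus the reduced Douady space is smooth over $D$ along the compact surface
$S_0$, which is a connected component of its central fibre. After shrinking $D$
we obtain $\ks\to D$ and the universal family $\kz\to\ks$. The map $\kz\to\kx$
is an embedding, because it is one on the central fibre.

As in Lemma \ref{central}, the normal bundle of $Z_t$ is $\Omega_{Z_t/S_t}$.
Blow up $\kz$ and contract the second ruling of the exceptional divisor, using
the Fujiki--Nakano criterion \cite{FN}. This gives a smooth proper family with
fibres $X_t'$. Its central fibre is a compact hyperk\"ahler manifold, and hence
so are the nearby fibres.\qed

\bigskip

From now on let $t\in D$ be very general, and omit the index $t$. We have a
Mukai flop $X\dashrightarrow X'$ that replaces $p:Z\to S$ by the dual bundle
$p':Z'\to S$. By parallel transport, $h$ is a primitive class in $H^2(S,\IZ)$.
The tautological classes of $\IP(\ke)$ and $\IP(\ke^\vee)$ give integral classes
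$\xi$ on $Z$ and $\xi'$ on $Z'$. We have
$H^2(Z,\IZ)=p^*H^2(S,\IZ)\oplus\IZ\xi$ and
\begin{equation}\label{canonical}
c_1(K_Z)=-n\xi+p^*h,\qquad c_1(K_{Z'})=-n\xi'-{p'}^*h.
\end{equation}

\begin{lemma}\label{generic}---
i) The surface $S$ contains no curve, and every automorphism of $S$ acts
trivially on $H^2(S,\IZ)$.\\
ii) The manifold $Z$ contains no divisor.\\
iii) Every curve in $X'$ lies in $Z'$.
\end{lemma}

\prf i) Consider the rational Hodge structure $\ell^\perp\subset H^2(X,\IQ)$, of
rank $22$. Its period is very general. So it contains no non-zero rational class
of type $(1,1)$, and its only Hodge endomorphisms are scalars. Restriction to
$Z$ maps it to $p^*H^2(S,\IQ)$ and does not kill $\sigma$. The kernel is
therefore of type $(1,1)$, hence zero, and
$\ell^\perp\cong H^2(S,\IQ)$ as Hodge structures.

It follows that $\Pic(S)=0$, so the K\"ahler surface $S$ has no curves. An
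automorphism acts on $H^2(S,\IZ)$ by $\pm1$. The sign is $+$, since K\"ahler
classes go to K\"ahler classes.

ii) For $k\geq1$ the sequence (\ref{euler}) gives an exact sequence
$$0\to S^{nk-1}V\otimes\ko(-k-1)\to S^{nk}V\otimes\ko(-k)\to
S^{nk}\ke\otimes\ko(-k)\to0$$
on $S_0$. Since $H^0(\ko(-k))=0$ and $H^1(\ko(-k-1))=0$, we find
$$H^0(Z_0,-kK_{Z_0})=H^0(S_0,S^{nk}\ke\otimes\ko(-k))=0.$$
By semicontinuity, $H^0(Z,-kK_Z)=0$ for all $k\geq1$.

By i), the space $\Pic(Z)\otimes\IQ$ is spanned by $K_Z$, and a prime divisor in
$Z$ would dominate $S$. It would then have positive degree on the fibres of $p$.
So some multiple of it would lie in $|-kK_Z|$ with $k\geq1$, which is
impossible.

iii) The rational Hodge classes in $H_2(X,\IQ)$ are the multiples of $\ell$. As
$X$ is K\"ahler, the class of every curve in $X$ is a positive multiple of
$\ell$. The Hodge structures $H^2(X)$ and $H^2(X')$ are isomorphic. So the class
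of every curve in $X'$ is likewise a positive multiple of the class $\ell'$ of a
line in a fibre of $p'$.

Let $\pi:\widetilde X\to X$ and $\pi':\widetilde X\to X'$ be the two blow-ups,
with common exceptional divisor $E$. Choose a line bundle $M$ on $X$ with
$a:=M.\ell>0$, and let $M'$ be its transform on $X'$. Intersecting with the lines
in the two rulings of $E$ gives
$${\pi'}^*M'=\pi^*M+aE,\qquad M'.\ell'=-a.$$
Hence $M'$ is negative on every curve in $X'$. If an irreducible curve
$C\subset X'$ were not contained in $Z'$, its strict transform $\widetilde C$
would satisfy
$$M'.C=\pi^*M.\widetilde C+a\,(E.\widetilde C)>0,$$
a contradiction.\qed

\begin{proposition}\label{dual}---
The manifolds $Z$ and $Z'$ are not birational.
\end{proposition}

\prf Suppose that $\varphi:Z\dashrightarrow Z'$ is birational. Since $S$ has no
curves, $p'\circ\varphi$ is constant on the general fibre of $p$. The same
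applies to $\varphi^{-1}$. So $\varphi$ covers a birational map
$g:S\dashrightarrow S$, which is an automorphism because $S$ is a K3 surface. By
Lemma \ref{generic} we have $g^*h=h$.

The map $\varphi$ is holomorphic on an open set $U\subset Z$ whose complement is
analytic of codimension at least two. In particular $H^2(U,\IZ)=H^2(Z,\IZ)$. By
the Remmert--Stein theorem, the zero divisor of the Jacobian of $\varphi$ on $U$
extends to $Z$. It is therefore empty by Lemma \ref{generic}, and
$\varphi^*K_{Z'}\cong K_Z$ on $U$. Now (\ref{canonical}) gives
$$-n\varphi^*\xi'-p^*h=-n\xi+p^*h.$$
Thus $2h$ is divisible by $n$ in $H^2(S,\IZ)$. This is impossible, as $h$ is
primitive and $n\geq3$.\qed

\bigskip

\noindent
{\em Proof of Thm.\ \ref{main}}. Suppose that $X\times T\approx X'\times T$.
Choose a point $u\in T$ and a projective closure $\overline T$. A dense Zariski
open subset of $Z\times\{u\}$ lies in one of the pieces. We obtain a meromorphic
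map $Z\dashrightarrow X'\times\overline T$ that is birational onto its image.

Since $Z$ has no divisors, all its meromorphic functions are constant. So the
second component of this map is constant, and $Z$ is birational to a subvariety
$W\subset X'$. This subvariety is covered by curves, hence $W\subset Z'$ by Lemma
\ref{generic}. Both have dimension $n+1$, so $W=Z'$. This contradicts Prop.\
\ref{dual}.\qed

\bigskip

The lattice $\ell^\perp$ has signature $(3,19)$, so the points $t\in D$ with
$X_t$ projective are dense. For these points $X_t'$ is projective as well, and
$X_t\approx X_t'$ by Cor.\ \ref{mukai}. In this family of flops the two sides are
therefore piecewise isomorphic on a dense set of parameters, but not at the very
general one. What remains is the following

\bigskip

\noindent
{\bf Question} --- {\it Are any two birational projective hyperk\"ahler
manifolds piecewise isomorphic?}

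\end{document}
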